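\documentclass{amsart}

\newcommand{\nt}{\noindent}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\OS}{{\mathcal O}_S}
\newcommand{\IZ}{{\mathcal I}_Z}
\newcommand{\rH}{{\mathrm H}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cliff}{Cliff}

\begin{document}

\title{The Exact Range of the Donagi-Morrison Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\nt {\bf 1. Introduction.} Let $C$ be a smooth connected curve of genus $g \ge 2$ on a complex
projective $K3$ surface $S$, and let $H = \OS(C)$. A complete base point free $g^r_d$ on $C$ is a
globally generated line bundle $A$ of degree $d$ with $h^0(A) = r+1$. Its Clifford index and
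Brill-Noether number are:
$$\Cliff(A) = d - 2r \ \ \mbox{and} \ \ \rho = g - (r+1)(g-d+r)$$
When $\rho < 0$, the general curve of genus $g$ has no such series, and one looks to the surface for an
explanation. Writing line bundles additively, we call $M \in \Pic(S)$ a
{\it Donagi-Morrison lift} of $A$ if:

\medskip

$\bullet$ $M$ is {\it adapted} to $|H|$, i.e. $h^0(M) \ge 2$, $h^0(H-M) \ge 2$, and $h^0(M|_{C'})$ is the same
for all smooth curves $C' \in |H|$,

\medskip

$\bullet$ every divisor in $|A|$ is contained in a divisor cut on $C$ by $|M|$, and

\medskip

$\bullet$ $\Cliff(M|_C) \le \Cliff(A)$.

\medskip

The conjecture of Donagi and Morrison \cite{DM89}, in the form given to it by Lelli-Chiesa
\cite[Conjecture 1.3]{LC15}, predicts that a lift exists whenever $d \le g-1$ and $\rho < 0$.
Knutsen and Lelli-Chiesa \cite[Appendix A]{LC15} found counterexamples with $r = 3$. Since then the
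problem has been to find the bounds under which the conjecture is true (see \cite{AH}, \cite{Hab23}).

\medskip

Pencils were treated in \cite{DM89}, and nets, for ample $H$ and with some further restrictions,
in \cite{LC13} and \cite{Ras}. Auel and Haburcak \cite{AH} proved the conjecture for $r = 3$ and small $d$.
On a surface without elliptic curves, their bound is $d < \frac 54\Cliff(C) + 6$.
In arbitrary rank, lifts have been obtained for series that compute the Clifford index of $C$ or
satisfy a hypothesis on secant varieties \cite{LC15}, and for series of least Clifford index among those with
$\rho < 0$ \cite{Hab26}. Watanabe \cite{Wat} obtained them when $K_C - A$ is also base point free,
$4 \le d \le 2r^2$ and $g > 2d - 3 + (r-1)^2$.

\medskip

In this paper we decide the conjecture for every triple $(g,r,d)$.

\medskip

\nt {\bf Main Theorem:} Let $g \ge 2$, $r \ge 1$ and $d \le g-1$ be integers with $\rho < 0$.

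\medskip

(a) Suppose that $r \le 2$, or else that:
$$d - 2r < \frac{2g-7}3 \ \ \mbox{and} \ \ (g,r,d) \ne (13,3,12)$$
Then every complete base point free $g^r_d$ on every smooth connected curve of genus $g$ on a $K3$ surface has a
Donagi-Morrison lift.

\medskip

(b) In all other cases, there is a smooth ample curve of genus $g$ on a $K3$ surface with a complete base
point free $g^r_d$ that has no Donagi-Morrison lift.

\medskip

In particular, the conjecture holds in genus $g$ if and only if $g \le 12$ or $g = 16$.
In part (a), $H$ need not be ample or primitive, and $S$ may contain rational and elliptic curves.

\medskip

We begin by showing that $A$ has a lift exactly when its Lazarsfeld-Mukai bundle contains a
line bundle with two sections. The main step is then a sharp Clifford-type inequality
$3h^0(E) \le g + 10$ for the bundles $E$ that contain no such line bundle. The work on $r = 2,3$ in
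\cite{LC13} and \cite{AH} goes through the possible Harder-Narasimhan and Jordan-H\"older filtrations, whose
number grows quickly with the rank. We split $E$ along an endomorphism instead, as in \cite{Laz86} and \cite{DM89}.
The new point is that this can be done so that two of the pieces again contain no line bundle with two sections,
and the other pieces matter only through their ranks and determinants. An induction then reduces the inequality to one about nef divisors.

\medskip

The extremal case of that induction shows where to look for counterexamples, and we construct them
in \S 5. The idea of obstructing lifts with a decomposable bundle is due to Knutsen and Lelli-Chiesa.

\bigskip

\nt {\bf 2. Lazarsfeld-Mukai Bundles.} We use the following facts about a $K3$ surface $S$.
By Riemann-Roch, if $D \ne 0$ and $D^2 \ge 0$, then one of $\pm D$ has at least $D^2/2 + 2$ sections,
and $h^0(B) = B^2/2 + 2$ for every integral curve $B$.

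\medskip

\nt {\bf Saint-Donat's Theorem \cite{SD74}:} If $h^0(D) \ge 2$ and $|D|$ has no fixed component, then $D$ is
base point free. Either $D^2 > 0$, $h^1(D) = 0$ and the general member of $|D|$ is smooth and connected,
or $D = k\Delta$ for a smooth elliptic curve $\Delta$, with $h^0(D) = k+1$ and $h^1(\Delta) = 0$.

\medskip

\nt {\bf Hodge Index Theorem:} If $D^2 > 0$ and $D' \ne 0$ is orthogonal to $D$, then $D'^2 < 0$.
In particular, nef classes satisfy $D\cdot D' \ge \sqrt{D^2 D'^2}$.

\medskip

\nt {\bf Mukai's Inequality \cite{Muk84}:} Let $F$ be a vector bundle of rank $b$ and determinant $D$, with
$\chi(F) = a + b$. Then $\chi(F^\vee \otimes F) = 2ab - D^2$. If $F$ is simple, it follows that:
$$D^2 \ge 2ab - 2$$

\nt {\bf Definition:} A non-zero vector bundle $F$ on $S$ is {\it good} if $\Hom(F,\OS) = 0$ and $F$ is generated by
global sections off a finite set. A bundle $F$ is {\it pencil-free} if $\Hom(N,F) = 0$ for all line bundles $N$ with $h^0(N) \ge 2$.
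For any bundle we set:
$$a(F) = h^0(F) - \rk(F)$$

Good bundles go back to Green and Lazarsfeld \cite{GL87}. They are the generalized Lazarsfeld-Mukai bundles
of type (I) in \cite{LC15}. They satisfy $h^2(F) = 0$, and the double dual of a non-zero torsion-free quotient of a
good bundle is good.

\medskip

The {\it Lazarsfeld-Mukai bundle} $E = E_{C,A}$ of a complete base point free $g^r_d$ is the dual of
the kernel of $\rH^0(A) \otimes \OS \rightarrow A$. It sits in an exact sequence:
$$(*) \ \ \ 0 \rightarrow \rH^0(A)^\vee \otimes \OS \rightarrow E \rightarrow K_C - A \rightarrow 0$$
and it is generated off the base locus of $K_C - A$. It is good when $h^0(K_C - A) > 0$, and its invariants are \cite{Laz86}:
$$\rk(E) = r+1, \ \ \det(E) = H, \ \ c_2(E) = d, \ \ h^1(E) = 0, \ \ a(E) = g - d + r$$
Thus $h^0(E) = g + 1 - \Cliff(A)$, and Mukai's Inequality shows that $E$ is not simple when $\rho < 0$.

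\medskip

The first three parts of the next lemma are essentially in \cite{GL87} and \cite[\S 2]{LC15}.

\medskip

\nt {\bf Lemma 2.1:} Let $F$ be a good bundle of rank $b$ and determinant $D$.

\medskip

(a) $a(F) \ge 1$, $D$ is base point free, and $h^0(D) \ge b+1$.

\medskip

(b) If $D^2 > 0$, then $h^0(F) \le h^0(D)$.

\medskip

(c) If $D^2 = 0$, then $c_2(F) = 0$ and $D = k\Delta$ for an elliptic curve $\Delta$ and $k \ge b$.

\medskip

(d) If $\Delta$ is an elliptic curve with $0 < D\cdot \Delta \le a(F)$, then $F$ contains $\OS(\Delta)$.

\medskip

{\bf Proof:} If $h^0(F) \le b$, then the evaluation map is an isomorphism off a finite set and $F$ is trivial, which is excluded.
So $a(F) \ge 1$. A general subspace $V \subset \rH^0(F)$ of dimension $b+1$ generates $F$ off a finite set, and the
kernel of $V \otimes \OS \rightarrow F$ is $-D$. Dualizing gives:
$$0 \rightarrow F^\vee \rightarrow V^\vee \otimes \OS \rightarrow D \otimes \IZ \rightarrow 0$$
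with $Z$ finite. Since $h^0(F^\vee) = 0$, the space $V^\vee$ injects into $\rH^0(D)$, and it has no fixed component.
This proves (a). If $D^2 = 0$, then $Z$ is empty and (c) follows.

\medskip

For (b), the sequence and Serre duality give $h^0(F) = b + 1 + h^1(D \otimes \IZ)$. Suppose that the rational map defined by $V^\vee$ has a
surface as its image. By Bertini's theorem, a general element of $V^\vee$ vanishes on an integral curve $B$. The quotient
$\cL = (D \otimes \IZ)/\OS$ is a rank one torsion-free sheaf on $B$ with:
$$h^0(\cL) \ge b \ \ \mbox{and} \ \ h^1(\cL) = h^1(D \otimes \IZ) + 1$$
The pairing $\rH^0(\cL) \times \Hom(\cL,\omega_B) \rightarrow \rH^0(\omega_B)$ has no zero divisors. So, as in
Clifford's theorem:
$$h^0(F) \le h^0(\cL) + h^1(\cL) \le h^0(\omega_B) + 1 = h^0(D)$$

If the image is a curve, then it is rational since $h^1(\OS) = 0$, and off a finite set the sequence is pulled back
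from $\bP^1$. Then $F = \oplus_{i=1}^b k_iP$ and $D = (\sum k_i)P$ with all $k_i \ge 1$, where $P$ has no fixed component and $P^2 \ge 2$. Hence:
$$h^0(D) - h^0(F) = \sum_{i<j} k_ik_jP^2 - 2(b-1) \ge 0$$

For (d), take $\Delta$ general in its pencil, so that $F|_\Delta$ is globally generated. Every non-zero map
$F|_\Delta \rightarrow \cO_\Delta$ then splits. So $h^1(F|_\Delta)$ is the number of trivial summands of
$F|_\Delta$, which is at most $b-1$ because the degree is positive. Therefore
$h^0(F|_\Delta) \le D\cdot \Delta + b - 1 < h^0(F)$, and a non-zero section of $F$ vanishes on $\Delta$. \qed

\medskip

\nt {\bf Lemma 2.2:} A good bundle $F$ that is not simple is either a direct sum of two good bundles, or has an
endomorphism $\phi \ne 0$ with $\phi^2 = 0$. If moreover $\rk(F) \le 3$, then $F$ is not pencil-free.

\medskip

{\bf Proof:} Non-zero summands of $F$ are good. If $F$ is indecomposable, then its endomorphism algebra is local, with a
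non-zero nilpotent maximal ideal, and this gives $\phi$. If $\rk(F) \le 3$, then a summand of $F$ or the subsheaf
$\phi(F)^{\vee\vee} \subset F$ is a good line bundle. It has two sections by Lemma 2.1(a). \qed

\bigskip

\nt {\bf 3. Lifts and Pencils.} Lelli-Chiesa \cite[Proposition 5.1]{LC15} showed that a saturated, globally generated line bundle in
$E_{C,A}$ produces a lift when $K_C - A$ is base point free (see also \cite{Wat}). We need this without the extra
hypotheses, and we need the converse.

\medskip

\nt {\bf Proposition 3.1:} A complete base point free series $A$ with $\rho < 0$ has a Donagi-Morrison lift if and only if
$E = E_{C,A}$ is not pencil-free.

\medskip

{\bf Proof:} Suppose $M$ is a lift, and let $N = H - M$. No member of $|M|$ or $|N|$ contains $C$, and
$K_C - A - N|_C = M|_C - A$ is effective. Let $N_0$ be the moving part of $|N|$ if its square is positive,
and let $N_0 = \Delta$ if the moving part is $k\Delta$. Then $h^0(N_0) \ge 2$, $h^1(-N_0) = 0$, and
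there is a non-zero map $N_0 \rightarrow K_C - A$. By $(*)$ this map lifts to $E$.

\medskip

Conversely, let $N \subset E$ be any line bundle with $h^0(N) \ge 2$, and let $M = H - N$.
The composition $\tau: N \rightarrow E \rightarrow K_C - A$ is non-zero, since $\Hom(N,\OS) = 0$.
A section $\sigma \in \rH^0(A)$ gives a map of exact sequences:
$$\begin{array}{ccccccccc}
0 & \rightarrow & -H & \rightarrow & \OS & \rightarrow & \cO_C & \rightarrow & 0\\
&& \downarrow && \downarrow && \downarrow \\
0 & \rightarrow & E^\vee & \rightarrow & \rH^0(A) \otimes \OS & \rightarrow & A & \rightarrow & 0
\end{array}$$
Dually, it gives a map $E \rightarrow H$ lying over $\sigma: K_C - A \rightarrow K_C$. The composition
$N \rightarrow E \rightarrow H$ is a section of $M$ that restricts to $\sigma\tau$ on $C$. So $h^0(M) \ge 2$, and every divisor in $|A|$ is contained
in a divisor cut by $|M|$. The sequences
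$$0 \rightarrow -N \rightarrow M \rightarrow M|_{C'} \rightarrow 0$$
show that $M$ is adapted to $|H|$ if $h^1(M) = 0$ or $h^1(N) = 0$. It remains to choose $N$ so that one of these
vanishes and $\Cliff(M|_C) \le \Cliff(A)$.

\medskip

First replace $N$ by its saturation. Then $Q = (E/N)^{\vee\vee}$ is good, of rank $r$ and determinant $M$.
If $M^2 > 0$, then $h^1(M) = 0$, and by Lemma 2.1(b):
$$h^0(E) \le h^0(N) + h^0(Q) \le h^0(N) + h^0(M) \le h^0(N|_C) + h^0(M|_C)$$
The left side is $g + 1 - \Cliff(A)$ and the right side is $g + 1 - \Cliff(M|_C)$. So $M$ is a lift.

\medskip

If $M^2 = 0$, then $M = k\Delta$ with $k \ge r$, and $c_2(Q) = 0$. Let $e = H\cdot \Delta$, which is at least $2$
because $|\Delta|$ cuts a pencil on $C$. Then:
$$d = c_2(E) \ge N\cdot M + c_2(Q) = ke \ge re$$
Let $s = a(E) = g - d + r$. If $e \ge s + 1$, then $g = d + s - r \ge (r+1)s$, which contradicts $\rho < 0$. So $e \le s$,
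and $E$ contains $\OS(\Delta)$ by Lemma 2.1(d). We use this line bundle in place of $N$. It has $h^1(\Delta) = 0$, and:
$$\Cliff((H - \Delta)|_C) = \Cliff(\Delta|_C) \le e - 2 \le r(e-2) \le d - 2r$$
So $H - \Delta$ is a lift. \qed

\medskip

\nt {\bf Corollary 3.2:} Every complete base point free $g^r_d$ with $r \le 2$ and $\rho < 0$ has a Donagi-Morrison lift.

\medskip

{\bf Proof:} The bundle $E_{C,A}$ is not simple, so Lemma 2.2 applies. \qed

\bigskip

\nt {\bf 4. Bundles without Pencils.} The following definition records the numerical properties of a simple
pencil-free bundle that we will use.

\medskip

\nt {\bf Definition:} A {\it block} is a triple $(D,a,b)$, where $D$ is a nef line bundle and $a \ge 1$, $b \ge 2$ are integers, such that:

\medskip

(B1) $D^2 \ge 2ab - 2$.

\medskip

(B2) $D\cdot \Delta \ge a$ for every elliptic curve $\Delta \subset S$.

\medskip

(B3) If $b = 2$ and $a \ge 2$, then every nef line bundle $N$ with $N^2 > 0$ satisfies:
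$$D\cdot N \ge a + 2 + N^2 \ \ \mbox{or} \ \ h^0(D - N) \le 1$$

\nt {\bf Lemma 4.1:} (a) If $F$ is good, simple and pencil-free, and $h^1(F) = 0$, then $(\det(F), a(F), \rk(F))$ is a block.

\medskip

(b) If $P$ is base point free and $P^2 > 0$, then $(P, 1, h^0(P) - 1)$ is a block.

\medskip

(c) If $(D,a,b)$ is a block, $\Delta$ is an elliptic curve and $k \ge 1$, then $(D + k\Delta, a, b+k)$ is a block.

\medskip

{\bf Proof:} Write $(D,a,b)$ for the triple in (a). By Lemma 2.1(a), $D$ is nef and $a \ge 1$. So $b \ge 2$, since $F$ is pencil-free.
As $\chi(F) = a + b$, (B1) is Mukai's Inequality. In particular $D^2 > 0$, so $D\cdot \Delta > 0$ and (B2) follows from Lemma 2.1(d).
In (B3), if the first alternative fails, then:
$$\chi(F(-N)) = a + 2 - D\cdot N + N^2 > 0$$
Since $h^0(F(-N)) = 0$, Serre duality gives a non-zero section of $F^\vee(N) = F(N - D)$. So $F$ contains the line bundle $D - N$, and
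$h^0(D-N) \le 1$.

\medskip

In (b) and (c), condition (B3) is vacuous. In (b), we have $P^2 = 2h^0(P) - 4$ and $P\cdot \Delta > 0$ for all $\Delta$. In (c),
we have $(D + k\Delta)^2 \ge 2ab - 2 + 2ka$, and (B2) persists because $\Delta$ is nef. \qed

\medskip

\nt {\bf Proposition 4.2:} Let $E$ be a good pencil-free bundle. Then there are blocks $(D_i,a_i,b_i)$ such that:
$$\det(E) - \sum D_i \ \mbox{is effective or zero}, \ \ \ \sum a_i \ge a(E), \ \ \ \sum b_i \ge \rk(E)$$

{\bf Proof:} We use induction on the degree of $\det(E)$ with respect to a fixed ample class. This degree is
positive for all good bundles.

\medskip

Consider the universal extension:
$$0 \rightarrow \Ext^1(E,\OS)^\vee \otimes \OS \rightarrow \widetilde E \rightarrow E \rightarrow 0$$
Since $h^1(\OS) = 0$, the sections of $E$ lift to $\widetilde E$, and $\Hom(\widetilde E,\OS) = \Ext^1(\widetilde E,\OS) = 0$.
So $\widetilde E$ is good, with $h^1(\widetilde E) = 0$ and $a(\widetilde E) = a(E)$. It is pencil-free because $E$ and $\OS$ are.
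Replacing $E$ by $\widetilde E$, we may assume that $h^1(E) = 0$.

\medskip

If $E$ is simple, we apply Lemma 4.1(a). If $E$ is decomposable, we apply the inductive hypothesis to the summands.
By Lemma 2.2, we may therefore assume that there is an endomorphism $\phi \ne 0$ with $\phi^2 = 0$. Its kernel $K$ is saturated in $E$, hence
locally free.

\medskip

Let $K_0 \subset K$ be the double dual of the subsheaf generated by $\rH^0(K)$. A non-zero map $K_0 \rightarrow \OS$ is
non-zero on some global section, so it splits. Thus:
$$K_0 = G_1 \oplus (U \otimes \OS)$$
where $U$ is a vector space and $G_1$ is good or zero. Now $\phi(E) \subset K$ and $E$ is generated off a finite set, so
$\phi$ factors through $K_0$. Since $\Hom(E,\OS) = 0$, we see that $G_1 \ne 0$. As a subsheaf of $E$, the bundle $G_1$ is pencil-free.

\medskip

The quotient of $E$ by $G_1$ need not be pencil-free, so we enlarge $G_1$ inside $K$. Let $J_1 \subset K$ be the saturation of $G_1$. Given a saturated subsheaf $J_i \subset K$, suppose that
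$(K/J_i)^{\vee\vee}$ contains a good bundle $G_{i+1}$. Let $J_{i+1} \supset J_i$ be the saturated subsheaf of $K$ for which
$J_{i+1}/J_i$ agrees with $G_{i+1}$ at the generic point. Then $G_{i+1} \subset (J_{i+1}/J_i)^{\vee\vee}$ is an inclusion of bundles of the same rank.
The ranks of the $J_i$ increase, so we arrive at $J = J_n$ such that $(K/J)^{\vee\vee}$ contains no good bundle.
The bundle $Q = (E/J)^{\vee\vee}$ is good, and we claim that:

\medskip

(i) $\rk(E) = \rk(Q) + \sum \rk(G_i)$, and $\det(E) - \det(Q) - \sum \det(G_i)$ is effective or zero.

\medskip

(ii) $Q$ is pencil-free.

\medskip

(iii) $a(E) \le a(G_1) + a(Q)$.

\medskip

Claim (i) is clear from the construction. For (ii), note that $\phi$ induces a map $Q \rightarrow E$ with kernel $(K/J)^{\vee\vee}$.
A line bundle in $Q$ with two sections maps to zero in $E$, so it lies in this kernel. Its moving part would then be a good
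bundle in $(K/J)^{\vee\vee}$, and there is none.

\medskip

For (iii), we have $\rH^0(G_1) \subset \rH^0(J) \subset \rH^0(K) = \rH^0(G_1) \oplus U$. So $\rH^0(J) = \rH^0(G_1) \oplus U'$ for a subspace
$U' \subset U$, and $J$ contains $G_1 \oplus (U' \otimes \OS)$. It follows that $a(J) \le a(G_1)$. Also
$a(E) \le a(J) + a(Q)$, since $h^0(E) \le h^0(J) + h^0(Q)$.

\medskip

By (i) and (ii), the inductive hypothesis applies to $G_1$ and to $Q$. Take all of their blocks. By (iii), these already satisfy $\sum a_i \ge a(E)$.
For each $j \ge 2$, let $P_j = \det(G_j)$. If $P_j^2 > 0$, we add the block $(P_j, 1, h^0(P_j) - 1)$ to the list.
If $P_j = k\Delta$, we replace one block $(D,a,b)$ on the list by $(D + k\Delta, a, b+k)$.
Either way, $\sum D_i$ increases by $P_j$, and $\sum b_i$ increases by at least $\rk(G_j)$, by Lemma 2.1. The
Proposition now follows from (i). \qed

\medskip

\nt {\bf Proposition 4.3:} Given blocks $(D_i,a_i,b_i)$ for $1 \le i \le k$, let:
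$$\alpha = \sum a_i, \ \ \ \beta = \min\left(\alpha, \sum b_i\right), \ \ \ T = \frac 12\left(\sum D_i\right)^2$$
If $\beta \ge 4$, then $T \ge 3\alpha + 3\beta - 11$, unless $k = 2$, $\alpha = \beta = 4$, $D_1 = D_2$ and $T = 12$.

\medskip

{\bf Proof:} Order the blocks so that $a_1 \ge \dots \ge a_k$, and let $q_i = D_i^2/2 \ge a_ib_i - 1$.
If $k = 1$, then $T \ge \alpha\beta - 1 \ge 3\alpha + 3\beta - 10$. If $k = 2$, then
$T = q_1 + q_2 + D_1\cdot D_2$, and $a_1 \ge 2$ because $\alpha \ge 4$.

\medskip

{\it Case 1: $k = 2$ and $b_1 = 2$.} Here $q_1 \ge 2a_1 - 1$ and $\beta = \min(\alpha, b_2 + 2)$. So it is enough to bound $T$ below by any one of:
$$3\alpha + 3b_2 - 5, \ \ \ \ 4\alpha + 2b_2 - 7, \ \ \ \ 6\alpha - 11$$
We apply (B3) to the first block, with $N = D_2$. There are three possibilities.

\medskip

(i) $D_1\cdot D_2 \ge a_1 + 2 + 2q_2$. Since $q_2 \ge a_2 + b_2 - 2$, we get:
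$$T \ge 3a_1 + 1 + 3q_2 \ge 3\alpha + 3b_2 - 5$$

(ii) $(D_1 - D_2)^2 < 0$, i.e. $D_1\cdot D_2 \ge q_1 + q_2 + 1$. Since $q_2 \ge 2a_2 + b_2 - 3$, we get:
$$T \ge 2q_1 + 2q_2 + 1 \ge 4\alpha + 2b_2 - 7$$

(iii) $(D_1 - D_2)^2 \ge 0$ and $h^0(D_1 - D_2) \le 1$. By Riemann-Roch, $D_2 - D_1$ is effective or zero. So
$D_2^2 \ge D_1\cdot D_2 \ge D_1^2$, and $T \ge 3q_1 + q_2 \ge 6a_1 - 3 + q_2$. Then:

\medskip

$\bullet$ If $a_2 = 1$, we have $T \ge 4q_1 \ge 8a_1 - 4 \ge 6\alpha - 11$.

\medskip

$\bullet$ If $a_2 \ge 3$, we have $T \ge 6a_1 + 3b_2 - 4 \ge 3\alpha + 3b_2 - 5$.

\medskip

$\bullet$ If $a_2 = 2$ and $a_1 \ge 3$, we have $T \ge 6a_1 + 2b_2 - 4 \ge 4\alpha + 2b_2 - 7$.

\medskip

$\bullet$ If $a_1 = a_2 = 2$, we have $\alpha = \beta = 4$ and $T \ge 12$. Either $T \ge 13$, as required, or
$D_1^2 = D_1\cdot D_2 = D_2^2 = 6$. In the latter case $D_1 = D_2$ by Hodge Index, and this is the exception.

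\medskip

{\it Case 2: $k = 2$ and $b_1 \ge 3$.} If $a_1 = 2$, then $a_2 = 2$ and $\alpha = \beta = 4$, and Hodge Index gives $T \ge (\sqrt 5 + \sqrt 3)^2 > 13$.
So assume $a_1 \ge 3$. Then:
$$q_1 \ge 3a_1 + 3b_1 - 10 \ge 3a_1 - 1$$
Let $c = \min(b_2, \alpha - 3) \ge 1$ and $u = a_2 + c$. Since $\beta \le b_1 + c$, it is enough to show that
$q_2 + D_1\cdot D_2 \ge 3u - 1$.

\medskip

$\bullet$ If $a_2 \ge 2$, then $q_2 \ge a_2 + b_2 - 1 \ge u - 1$. Also $u \le 3a_1 - 3$, so $q_1 \ge u + 2$. By Hodge Index,
$D_1\cdot D_2 \ge 2\sqrt{(u-1)(u+2)} \ge 2u$, which suffices.

\medskip

$\bullet$ If $a_2 = 1$, then $q_2 \ge \max(1,c-1)$. Also $c \le a_1 - 2$, so $q_1 \ge 3c + 5$. It follows that
$q_1q_2 > (c+1)^2$. So $D_1\cdot D_2 \ge 2c + 3$, and $q_2 + D_1\cdot D_2 \ge 3c + 2 = 3u - 1$.

\medskip

{\it Case 3: $k \ge 3$.} We use induction on $k$. Let $\alpha', \beta', T'$ be the invariants of the first $k-1$ blocks, and let
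$D' = D_1 + \dots + D_{k-1}$. Note that $\alpha' \ge 2a_k$. If $\alpha' \le 3$, then $\alpha = \beta = 4$ and the $a_i$ are $(2,1,1)$ or $(1,1,1,1)$.
In both cases $T \ge (\sqrt 3 + 2)^2 > 13$ by Hodge Index.

\medskip

So assume $\alpha' \ge 4$. Then $\beta' \ge 4$, and by induction:
$$T' \ge 3\alpha' + 3\beta' - 12 \ge 3\alpha'$$
where the first inequality is strict unless $\alpha' = 4$. Let $c = \beta - \beta'$ and $u = a_k + c$. Then
$0 \le c \le \max(a_k,b_k)$ and $c \le \alpha' + a_k - 4$. It is enough to show that $T - T' = q_k + D'\cdot D_k$ is at least $3u$, and
at least $3u + 1$ if $\alpha' = 4$.

\medskip

$\bullet$ If $a_k \ge 2$, then $q_k \ge 2\max(a_k,b_k) - 1 \ge u - 1$. Also $u \le 2\alpha' - 4$, so $T' \ge u + 8$. Since $u \ge 2$, we get
$D'\cdot D_k \ge 2\sqrt{(u-1)(u+8)} \ge 2u + 2$, and $T - T' \ge 3u + 1$.

\medskip

$\bullet$ If $a_k = 1$ and $c \le 1$, then $T - T' \ge 1 + 2\sqrt{12} > 7 \ge 3u + 1$.

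\medskip

$\bullet$ If $a_k = 1$ and $c \ge 2$, then $q_k \ge c - 1$ and $\alpha' \ge c + 3 \ge 5$. So
$D'\cdot D_k \ge 2\sqrt{(c-1)(3c+9)} > 2c + 3$, and $T - T' \ge 3c + 3 = 3u$. \qed

\medskip

\nt {\bf Theorem 4.4:} Let $E$ be a good pencil-free bundle with $4 \le \rk(E) \le a(E)$. Let $H = \det(E)$ and $H^2 = 2g-2$. Then:
$$3h^0(E) \le g + 10$$
unless $g = 13$, $\rk(E) = a(E) = 4$ and $H$ is divisible by two in $\Pic(S)$.

\medskip

{\bf Proof:} Take the blocks of Proposition 4.2, and let $D = \sum D_i$. Then $\alpha \ge a(E)$ and $\beta \ge \rk(E) \ge 4$. Since $H$ and $D$ are nef and $H - D$ is
effective or zero, we have $H^2 \ge H\cdot D \ge D^2$. Outside the exceptional case of Proposition 4.3, this gives:
$$g - 1 \ge T \ge 3\alpha + 3\beta - 11 \ge 3h^0(E) - 11$$
In the exceptional case, $\rk(E) = a(E) = 4$ and $g \ge 13$, so the inequality fails only if $g = 13$. Then
$H^2 = H\cdot D = D^2$, and $H = D = 2D_1$ by Hodge Index. \qed

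\medskip

\nt {\bf Corollary 4.5:} Part (a) of the Main Theorem holds.

\medskip

{\bf Proof:} By Corollary 3.2, we may assume that $r \ge 3$. If $A$ has no lift, then $E = E_{C,A}$ is pencil-free by Proposition 3.1.
The condition $d \le g-1$ says that $\rk(E) \le a(E)$. So either $(g,r,d) = (13,3,12)$, or
$3(g + 1 - \Cliff(A)) \le g + 10$, which is to say that $3(d - 2r) \ge 2g - 7$. \qed

\bigskip

\nt {\bf 5. Series without Lifts.} Let $E$ be a globally generated bundle of rank $r+1$ with $h^1(E) = h^2(E) = 0$
and ample determinant $H$. For a general subspace $V \subset \rH^0(E)$ of dimension $r+1$, the map
$V \otimes \OS \rightarrow E$ drops rank by exactly one along a smooth connected curve $C \in |H|$. Its dual is:
$$0 \rightarrow E^\vee \rightarrow V^\vee \otimes \OS \rightarrow A \rightarrow 0$$
where $A$ is a base point free line bundle on $C$ with $\rH^0(A) = V^\vee$. Thus $E = E_{C,A}$. By Proposition 3.1, part (b) of the Main Theorem
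will follow if we find such a bundle that is pencil-free and has:
$$(\dag) \ \ \ \rk(E) = r+1, \ \ \ a(E) = g - d + r, \ \ \ H^2 = 2g-2$$

We build it from two summands that realize Case 1(i) of Proposition 4.3.

\medskip

\nt {\bf Lemma 5.1:} Let $D$ be effective with $D^2 = 4a - 2$ and $a \ge 2$. Suppose that whenever a member of $|D|$ is a sum
$B_1 + B_2$ of non-zero effective divisors, both are integral and $B_1\cdot B_2 \ge a + 2$. Then there is a globally generated, good, pencil-free
bundle $E_1$ of rank two with $\det(E_1) = D$, $h^1(E_1) = 0$ and $a(E_1) = a$.

\medskip

{\bf Proof:} For any such sum:
$$h^0(B_1) + h^0(B_2) = \frac{D^2}2 - B_1\cdot B_2 + 4 \le a + 1$$
Since $h^0(D) \ge 2a + 1$, it follows that $|D|$ has no fixed component.

\medskip

We claim that a good bundle $F$ of rank at least two with $\det(F) = D$ and $h^0(F) \ge a + 2$ is pencil-free. If not, let $N \subset F$ be a
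saturated line bundle with two sections. Let $Q = (F/N)^{\vee\vee}$ and $M = \det(Q) = D - N$. The members of $|N|$ and $|M|$ are integral. We have
$h^0(Q) \le h^0(M)$, by Lemma 2.1(b) if $M^2 > 0$, and because $Q = M$ by Lemma 2.1(c) if $M^2 = 0$. So
$h^0(F) \le h^0(N) + h^0(M) \le a + 1$, a contradiction.

\medskip

A smooth curve $B \in |D|$ has genus $2a$, so its gonality $k$ is at most $a + 1$. Let $A_1$ be a pencil of degree $k$ on $B$, which is
necessarily complete and base point free. The bundle $E_1 = E_{B,A_1}$ has $2a + 3 - k \ge a + 2$ sections, so it is pencil-free. By Lemma 2.2, the Brill-Noether number
of $A_1$ is not negative. So $k = a+1$ and $a(E_1) = a$.

\medskip

If $K_B - A_1$ had a base point $p$, then $A_1 + p$ would be a complete base point free $g^2_{a+2}$ with Brill-Noether number $-a$. Its
Lazarsfeld-Mukai bundle would have rank three and $a + 3$ sections, and the claim would contradict Lemma 2.2. So $E_1$ is globally generated. \qed

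\medskip

\nt {\bf Lemma 5.2:} Let $P$ be base point free with $P^2 = 2b - 2 > 0$, and define $E_2$ by:
$$0 \rightarrow -P \rightarrow \rH^0(P)^\vee \otimes \OS \rightarrow E_2 \rightarrow 0$$
Then $E_2$ is a globally generated, good, pencil-free bundle of rank $b$ with $\det(E_2) = P$, $h^1(E_2) = 0$ and $a(E_2) = 1$.

\medskip

{\bf Proof:} We have $h^0(P) = b + 1$ and $h^1(P) = 0$, and the first map is an isomorphism on $\rH^2$ by Serre duality. So
$h^1(E_2) = h^2(E_2) = 0$ and $\rH^0(E_2) = \rH^0(P)^\vee$. A non-zero section of $E_2$ vanishes exactly on a fiber of the morphism
$S \rightarrow \bP^b$ given by $|P|$. If $E_2$ contained a line bundle $N$ with two sections, then this morphism would contract all the members of $|N|$.
They cover $S$, so this contradicts $P^2 > 0$. \qed

\medskip

\nt {\bf Proposition 5.3:} Part (b) of the Main Theorem holds.

\medskip

{\bf Proof:} For $(g,r,d) = (13,3,12)$, take $S$ with $\Pic(S) = \bZ D$, where $D$ is ample and $D^2 = 6$. All members of $|D|$ are integral,
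so Lemma 5.1 applies with $a = 2$. The bundle $E = E_1 \oplus E_1$ is pencil-free and satisfies $(\dag)$.

\medskip

Now suppose that $r \ge 3$ and $3(d - 2r) \ge 2g - 7$. Set:
$$a = g - d + r - 1 \ge 3, \ \ \ b = r - 1 \ge 2, \ \ \ n = g + 1 - 2a - b$$
The inequality on $d - 2r$ says exactly that $n \ge a + 2b$. Consider the even lattice $\Lambda = \bZ D \oplus \bZ P$ with:
$$D^2 = 4a - 2, \ \ \ D\cdot P = n, \ \ \ P^2 = 2b - 2$$
The class $\Theta = D - 2P$ satisfies:
$$\Theta^2 = 4(a + 2b - n) - 10 \le -10$$
So $\Lambda$ has signature $(1,1)$, and it is the Picard lattice of a projective $K3$ surface $S$ \cite[Corollary 2.9]{Mor84}.

\medskip

Define $h \in \Lambda \otimes \bQ$ by $h\cdot D = 2$ and $h\cdot P = 1$. The classes in $\Lambda$ orthogonal to $h$ are the multiples of $\Theta$.
So $h^2 > 0$, and $h$ is orthogonal to no class of square $-2$. Such a class is carried into the ample cone by a sign and a product of reflections in classes of square $-2$
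\cite[Chapter 8]{Huy16}. We may therefore identify $\Lambda$ with $\Pic(S)$ so that $h$ is ample.
Every curve on $S$ then has positive integer degree with respect to $h$, and $D$ and $P$ are effective by Riemann-Roch.

\medskip

The members of $|P|$ have degree one, so they are integral and $P$ is base point free. If $B_1 + B_2 \in |D|$ with $B_1,B_2$ non-zero and effective,
then both have degree one and are integral. Their classes are $P + z\Theta$ and $P + (1-z)\Theta$ for some $z \in \bZ$, so:
$$4B_1\cdot B_2 = D^2 - (2z-1)^2\Theta^2 \ge 4a + 8$$

Thus Lemmas 5.1 and 5.2 apply. The bundle $E = E_1 \oplus E_2$ is globally generated and pencil-free, with $h^1(E) = h^2(E) = 0$.
Its determinant $H = D + P$ is ample, since $D$ and $P$ are nef and span $\Pic(S)$. Finally:
$$\rk(E) = b + 2, \ \ \ a(E) = a + 1, \ \ \ H^2 = 4a + 2b + 2n - 4$$
and these are the values in $(\dag)$. \qed

\medskip

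\nt {\it Remark:} In the second construction $H$ is primitive. So if we restrict to primitive ample classes $H$, the only change in
the Main Theorem is that $(13,3,12)$ is no longer an exception, by Theorem 4.4.

\medskip

\nt {\bf Corollary 5.4:} The Donagi-Morrison conjecture holds in genus $g$ if and only if $g \le 12$ or $g = 16$.

\medskip

{\bf Proof:} It fails in genus $13$. In any other genus, it fails exactly when there are integers $s \ge r + 1 \ge 4$ (where $s = g - d + r$) with:
$$3(r + 1 + s) - 10 \le g < (r+1)s$$
The pair $r + 1 = s = 4$ gives $g = 14, 15$. All other pairs require $g \ge 17$, and the intervals $3s + 2 \le g \le 4s - 1$ obtained from $r = 3$ and $s \ge 5$
cover every $g \ge 17$. \qed

\bigskip

\nt {\bf 6. Better Lifts?} The Main Theorem concerns only the existence of a lift, and there are two stronger properties that it does not address.
Donagi and Morrison originally asked for $M\cdot C \le g - 1$. This can fail already for nets \cite{LC15}, which is why the condition was dropped from the conjecture.
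In another direction, Haburcak \cite{Hab23} asks for a line bundle $N \subset E_{C,A}$ with two sections and a {\it stable} quotient when $d$ is small.

\medskip

\nt {\bf Question 1:} For which triples in part (a) of the Main Theorem can the lift always be chosen with $M\cdot C \le g-1$?

\medskip

\nt {\bf Question 2:} For which of them can $N$ always be chosen so that $E_{C,A}/N$ is stable, assuming that $S$ contains no elliptic curves?

\end{document}
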